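\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RR}{{\mathbb R}}
\def\T{{\mathcal T}}
\def\dist{{\rm dist}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Common factors and local periods]
{Self-similar tiling systems, common factors and local periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cortez and Durand that two self-similar tiling systems can share a non periodic tiling factor only when their stretching factors are multiplicatively dependent. The computation of patch frequencies is replaced by one application of the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

How much does a factor of a self-similar tiling system remember of the stretching factor? Holton, Radin and Sadun \cite{HRS} studied this question for conjugacies, with the Euclidean group acting. For the action by translations, Cortez and Durand \cite{CD} showed that any non periodic tiling factor determines the stretching factor up to a rational power. The purpose of this paper is to give a simpler proof of their result.

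\begin{theo}[Cortez and Durand]
\label{main}
For $i=1,2$, let $\T_i$ be a self-similar tiling of $\RR^d$ with the Finite Pattern Condition, fixed by a primitive substitution $S_i$ whose matrix has Perron eigenvalue $\lambda_i$. Suppose that there are a non periodic tiling $\T$ and factor maps $\pi_i:\Omega_{\T_i}\to\Omega_{\T}$, $i=1,2$. Then $\lambda_1^p=\lambda_2^q$ for some positive integers $p$ and $q$.
\end{theo}

The model for this statement is Cobham's theorem \cite{Co}: a sequence which is automatic in two multiplicatively independent bases is ultimately periodic. Semenov \cite{Se} extended it to higher dimensions, and Durand \cite{Du} to general substitutions. Krebs \cite{Kr} found a short proof of Cobham's theorem. He takes two integers which neither automaton can tell apart and multiplies their difference by nearby powers of the two bases. The discrepancy between the two products is then a local period. His method has since been carried over to automatic subsets of lattices \cite{BFY,CS}.

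In Theorem \ref{main} the two systems have no common lattice and no common origin. Moreover, the maps $\pi_i$ need not be sliding block codes \cite{Pe,RS}. The proof in \cite{CD}, which is the only one we know of, shows that the frequencies of large ball-shaped patches of $\T$ lie in finitely many geometric progressions of ratio $\lambda_i$. It requires the existence of frequencies, their computation in $\T_i$, an approximate sliding block code for $\pi_i$, and an inductive selection of preimages which counts every occurrence of a patch exactly once.

The proof below needs none of these, and it does not use recognizability. We fix finitely many positions at which $\T_1$ looks the same, inflate them with $S_1$, and read them in the second system at a comparable scale. By compactness, two of them look the same there too, after a correction. As in \cite{Kr}, the correction is a local period of the factor, though here only an approximate one. Non periodicity forces it to stay bounded while the scale grows, and this is enough. No exact agreement between patches of the factor has to be deduced from the maps $\pi_i$, so their uniform continuity is all we need. Besides the idea of Krebs, we borrow from \cite{HRS} the way of matching the levels of the two hierarchies and the use of the density of the ratios of their scales. Two classical arguments are credited where they appear.

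Section \ref{definitions} fixes the notation and records the one property of $\T$ that we use. Section \ref{periods} bounds the approximate local periods of the factor. Section \ref{proof} contains the pigeonhole argument.

\section{Definitions and background}
\label{definitions}

The setting is that of \cite{CD}; see also \cite{So1}. A {\em tiling} is a covering of $\RR^d$ by {\em tiles} with disjoint interiors. The tiles are homeomorphic to the closed unit ball, may carry labels, and fall into finitely many translation classes. A {\em patch} is a finite set of tiles. The {\em Finite Pattern Condition} (FPC) asks that the patches of diameter below any given bound be finite in number up to translation. A tiling is {\em repetitive} if each of its patches has a translate in every large enough ball.

We write $x+v$ for the tiling $x$ seen from the point $v$, that is, with all its tiles moved by $-v$. The tiling $x$ is {\em non periodic} if $x+v\neq x$ for all $v\neq0$. We denote by $B_\rho$ the closed ball of radius $\rho$ about the origin, and by $x[\rho]$ the patch formed by the tiles of $x$ which meet $B_\rho$.

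\subsection{Tiling systems}

Let $\dist$ be the usual tiling metric, for which two tilings are close when they agree on a large ball after a small translation. Thus:
\begin{itemize}
\item[(D1)] given $\rho,\eta>0$, if $\dist(x,x')$ is small enough, then $x[\rho]=(x'+e)[\rho]$ for some $e\in B_\eta$;
\item[(D2)] given $\delta>0$, if $x[\rho]=x'[\rho]$ with $\rho$ large enough, then $\dist(x,x')\leq\delta$.
\end{itemize}
The thresholds do not depend on $x$ and $x'$. The space $\Omega_\T$ is the closure of $\{\T+v:v\in\RR^d\}$. Every patch of an element of $\Omega_\T$ is a translate of a patch of $\T$, and $\Omega_\T$ is compact if $\T$ has the FPC. A {\em factor map} is a continuous surjection which commutes with translations.

The first lemma says that a non periodic tiling has no long approximate period. The connectedness argument in its proof is standard; compare \cite[Lemma 2]{CD}.

\begin{lemma}
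\label{global}
Let $\T$ be a non periodic tiling. There is $\varepsilon>0$ such that, if
$$
\dist(\T+t,\T+t+v)\leq4\varepsilon\quad\mbox{for all }t\in\RR^d,
$$
then $\|v\|\leq1$.
\end{lemma}

\begin{proof}
Take $\eta\in(0,1)$ such that every tile contains a ball of radius $2\eta$. By (D1), if $\varepsilon$ is small enough, the hypothesis gives for each $t$ a vector $e_t\in B_\eta$ such that $\T$ and $\T+v+e_t$ have the same tiles meeting $t+B_1$.

Let $\|t-t'\|\leq1$, and let $\tau$ be a tile of $\T$ containing $t$. The translates of $\tau$ by $v+e_t$ and by $v+e_{t'}$ are both tiles of $\T$. Their interiors meet, because $\|e_t-e_{t'}\|\leq2\eta$. So they coincide, and $e_t=e_{t'}$. Hence $e_t$ is a constant $e$, and $\T=\T+v+e$. Since $\T$ is non periodic, $v=-e$.
\end{proof}

\subsection{Substitution tiling systems}

Let $M$ be a linear map with $\|Mv\|=\theta\|v\|$ for all $v$, where $\theta>1$ is the {\em stretching factor}. A {\em substitution} $S$ replaces each tile $\tau$ by a patch with support $M\tau$, in such a way that
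$$
S(x+v)=S(x)+Mv.
$$
Its matrix counts the tiles of each class in these patches, and $S$ is {\em primitive} if this matrix is. In that case the Perron eigenvalue is $\lambda=\theta^d$. Indeed, the number of tiles in $S^k(\tau)$ is comparable to $\lambda^k$ by the Perron--Frobenius theorem, and to $\theta^{dk}$ by volume.

A {\em self-similar tiling} is a tiling $\T_0=S(\T_0)$ with the FPC, where $S$ is primitive. As in \cite[Section 2.3]{CD}, it is understood that $\Omega_{\T_0}$ is the tiling space of $S$, so that every patch of $\T_0$ occurs in some $S^k(\tau)$. By primitivity, $\T_0$ is then repetitive. We use three immediate consequences of the definitions.
\begin{itemize}
\item[(S1)] If $x[\rho]=x'[\rho]$, then $(Sx)[\theta\rho]=(Sx')[\theta\rho]$. In particular $S$ is continuous.
\item[(S2)] $S$ maps $\Omega_{\T_0}$ onto itself. Indeed, it maps the orbit of $\T_0$ onto itself, and $\Omega_{\T_0}$ is compact.
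\item[(S3)] Given $\rho>0$, there is $r>0$ such that for all $x,x'\in\Omega_{\T_0}$ we have $(x+a)[\rho]=x'[\rho]$ for some $a\in B_r$. This is repetitivity, applied to the finitely many translation classes of patches $x'[\rho]$.
\end{itemize}

\begin{remark}
The repetitivity of $\T_i$ and the surjectivity of $\pi_i$ are both used in \cite{CD}, and Theorem \ref{main} is false without either. The substitutions $a\mapsto aba$, $b\mapsto bab$ and $a\mapsto ababa$, $b\mapsto babab$ on unit intervals have Perron eigenvalues $3$ and $5$. Both fix the tiling $\T=\cdots baba.abab\cdots$, which is non periodic but not repetitive. Both also fix the repetitive tiling $\cdots abab.abab\cdots$, whose orbit is a proper closed subset of $\Omega_\T$.
\end{remark}

\section{Local periods}
\label{periods}

From now on $\T$ is a non periodic tiling and $\varepsilon$ is the constant of Lemma \ref{global}. We compare $z,z'\in\Omega_\T$ over a ball by means of the metric
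$$
D_R(z,z')=\sup_{t\in B_R}\dist(z+t,z'+t).
$$
In this section $\T_0$ is a self-similar tiling, with $S$, $M$ and $\theta$ as above, and $\pi:\Omega_{\T_0}\to\Omega_\T$ is a factor map. By (S2), each map $\pi S^k:\Omega_{\T_0}\to\Omega_\T$ is onto. It satisfies
\begin{equation}
\label{equivariance}
\pi S^k(x+a)=\pi S^k(x)+M^ka.
\end{equation}

\begin{lemma}
\label{inflate}
For all large $k$, all $\rho>0$ and all $x,x'\in\Omega_{\T_0}$,
$$
x[\rho+1]=x'[\rho+1]\quad\mbox{implies}\quad
D_{\rho\theta^k}(\pi S^kx,\pi S^kx')\leq\varepsilon.
$$
\end{lemma}

\begin{proof}
By (S1), $(S^kx+t)[\theta^k]=(S^kx'+t)[\theta^k]$ for every $t\in B_{\rho\theta^k}$. Now apply (D2) and the uniform continuity of $\pi$.
\end{proof}

Next we show that an approximate period which holds on a ball much larger than itself must be short. The reason is that such a ball displays every pattern of the size of the period, so that the period holds everywhere. For exact periods this principle is classical; see \cite{So2,Le}.

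\begin{prop}
\label{local}
There is $r>0$ such that for all large $k$, all $z\in\Omega_\T$ and all $v\in B_{\theta^k}$,
$$
D_{r\theta^k}(z,z+v)\leq2\varepsilon\quad\mbox{implies}\quad\|v\|\leq1.
$$
\end{prop}

\begin{proof}
Let $r$ be given by (S3) for $\rho=2$. Fix $t\in\RR^d$, and write $z=\pi S^kx$ and $\T+t=\pi S^kx'$. Choose $a\in B_r$ with $(x+a)[2]=x'[2]$, and put
$$
z'=\pi S^k(x+a)=z+M^ka.
$$
Lemma \ref{inflate} gives $D_{\theta^k}(\T+t,z')\leq\varepsilon$. As $\|M^ka\|\leq r\theta^k$, the hypothesis gives $\dist(z',z'+v)\leq2\varepsilon$. Since $\|v\|\leq\theta^k$, we obtain
\begin{align*}
\dist(\T+t,\T+t+v)
&\leq\dist(\T+t,z')+\dist(z',z'+v)\\
&\qquad+\dist(z'+v,\T+t+v)\leq4\varepsilon.
\end{align*}
This holds for every $t$, so $\|v\|\leq1$ by Lemma \ref{global}.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

Let $M_1,M_2$ be the similarities of $S_1,S_2$, and $\theta_1,\theta_2$ their stretching factors. Write $\theta_1=\theta_2^\alpha$, with $\alpha>0$. Then $\lambda_1=\lambda_2^\alpha$, so we must show that $\alpha$ is rational.

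\medskip
\noindent{\em Step 1: constants.}
Let $r$ be given by Proposition \ref{local} for $\pi_1$, and put $\rho=r\theta_2+1$. By (D1) and the compactness of $\Omega_{\T_2}$, there is $N$ such that any $y_1,\dots,y_N\in\Omega_{\T_2}$ satisfy
\begin{equation}
\label{pigeonhole}
y_i[\rho]=(y_j+e)[\rho]\quad\mbox{for some $i\neq j$ and some $e\in B_1$.}
\end{equation}
As $\T_1$ is repetitive, we can fix distinct vectors $u_1,\dots,u_N$ such that
\begin{equation}
\label{returns}
(\T_1+u_1)[r+1]=\cdots=(\T_1+u_N)[r+1].
\end{equation}
Let $W$ be the set of vectors of norm at most $1+\theta_2\max_{i,j}\|u_j-u_i\|$ which carry some tile of $\T_2$ onto a tile of $\T_2$. By the FPC this set is finite, and hence so is
$$
F=\left\{\frac{\|w\|}{\|u_j-u_i\|}:\ w\in W,\ i\neq j\right\}.
$$

\medskip
\noindent{\em Step 2: a local period.}
Let $k$ be large and let $l=\lfloor k\alpha\rfloor$, so that $\theta_2^l\leq\theta_1^k<\theta_2^{l+1}$. The map $A=M_2^{-l}M_1^k$ is a similarity of ratio
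$$
s_k=\theta_2^{\,k\alpha-\lfloor k\alpha\rfloor}\in[1,\theta_2).
$$
Choose $y\in\Omega_{\T_2}$ with $\pi_2S_2^l(y)=\pi_1(\T_1)$. For $1\leq n\leq N$, put $y_n=y+Au_n$ and $z_n=\pi_1(\T_1)+M_1^ku_n$. By (\ref{equivariance}), the tiling $z_n$ can be read in both systems:
$$
z_n=\pi_1S_1^k(\T_1+u_n)=\pi_2S_2^l(y_n).
$$
Take $i$, $j$ and $e$ as in (\ref{pigeonhole}), and put $v=M_2^le$. Lemma \ref{inflate}, applied to $\pi_1$ with (\ref{returns}) and to $\pi_2$ with (\ref{pigeonhole}), gives
$$
D_{r\theta_1^k}(z_j,z_i)\leq\varepsilon
\quad\mbox{and}\quad
D_{r\theta_2^{l+1}}(z_i,z_j+v)\leq\varepsilon.
$$
Hence $D_{r\theta_1^k}(z_j,z_j+v)\leq2\varepsilon$. Since $\|v\|\leq\theta_2^l\leq\theta_1^k$, Proposition \ref{local} yields $\|v\|\leq1$, that is,
\begin{equation}
\label{small}
\|e\|\leq\theta_2^{-l}.
\end{equation}

\medskip
\noindent{\em Step 3: conclusion.}
Put $w=A(u_j-u_i)+e$. Then (\ref{pigeonhole}) reads $y_i[\rho]=(y_i+w)[\rho]$, so $w$ carries a tile of $y_i$ onto a tile of $y_i$. This pair of tiles has a translate in $\T_2$, and $\|w\|\leq\theta_2\|u_j-u_i\|+1$. Therefore $w\in W$. By (\ref{small}),
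$$
\bigl|\,s_k\|u_j-u_i\|-\|w\|\,\bigr|\leq\theta_2^{-l}.
$$
The vectors $u_n$ and the set $F$ do not depend on $k$. So the distance from $s_k$ to the finite set $F$ tends to $0$ as $k\to\infty$. If $\alpha$ were irrational, the fractional parts of $k\alpha$ would be dense in $[0,1]$, and every point of $[1,\theta_2]$ would be a limit point of $(s_k)$. Hence $\alpha$ is rational. \qed

\begin{remark}
The fact that $\Omega_\T$ consists of tilings was used only in Lemma \ref{global}. So Theorem \ref{main} remains true when the common factor is any compact metric $\RR^d$-system $Z$ which is not uniformly rigid, that is, such that
$$
\liminf_{\|v\|\to\infty}\ \sup_{z\in Z}\ \dist(z,z+v)>0.
$$
Indeed, $Z$ is minimal, so Lemma \ref{global} holds for any point of $Z$, with some constant $C$ in place of the bound $1$. This only multiplies the right side of (\ref{small}) by $C$.
\end{remark}

\end{document}
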